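\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{maintheorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GC}{\Gamma_{\mathrm C}}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\gC}{\gamma_{\mathrm C}}
\newcommand{\gD}{\gamma_{\mathrm D}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\Cr}{\mathbb{C}_{\mathrm r}}
\newcommand{\sfD}{\mathsf{D}}
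\newcommand{\Dr}{\mathsf{D}_{\mathrm r}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
\newcommand{\pto}{\rightsquigarrow}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Adhesive contact in Kirchhoff--Love plates:\\
a short proof of the dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonfanti, Davoli and Rossi derived two plate models from a three-dimensional
system for adhesive contact between viscoelastic bodies. One is purely
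rate-independent, and the other retains damping and inertia. We give a short,
self-contained proof of both convergence theorems. It rests on two
time-independent lemmas, and it requires neither the identification of the
limiting transverse strain nor the strong convergence of the displacements.

The first theorem is obtained under weaker assumptions. In the second, the
energy-dissipation inequality improves to a balance at every time. This energy
statement needs a condition on the initial data, which is implicit in the
original proof. An explicit example shows that the inequality, as originally
stated, fails without it.
\end{abstract}

\section{Introduction}

A plate theory for an inelastic process is justified by showing that
three-dimensional evolutions converge to its solutions as the thickness
vanishes. For rate-independent adhesive contact and Energetic solutions, this
was done by Freddi, Paroni, Roub\'{\i}\v{c}ek and Zanini \cite{FPRZ}. Bonfanti,
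Davoli and Rossi \cite{BDR} added viscosity and inertia, with the space-time
scaling used for dynamic plasticity in \cite{MM}. They work with
\emph{Semistable Energetic} solutions, a concept that goes back to
Roub\'{\i}\v{c}ek \cite{Rou09,Rou10}, see also \cite{RTa,RTb}. In this paper we
reach their two main results, \cite[Theorems 1 and 2]{BDR}, by a shorter route.

\subsection*{The model}
Two Kelvin--Voigt bodies are glued along a vertical surface $\GC$ and together
form a plate of thickness $\eps$. In each body the displacement $u$ solves
\[
\varrho\ddot u-\operatorname{div}\big(\bbD e(\dot u)+\bbC e(u)\big)=f,
\qquad e(u):=\tfrac12(\nabla u+\nabla u^\top),
\]
with a Dirichlet datum $w$ on part of the lateral boundary. The state of the
glue is a function $z$ on $\GC$ with values in $[0,1]$. The glue resists the
jump $\jump{u}$ of the displacement with stiffness proportional to $z$, and
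interpenetration is penalized. The variable $z$ can only decrease, it does so
rate-independently, and it may be regularized by a perimeter term. The theorems
of \cite{BDR} concern the rescaled form of this system, posed on a fixed
cylinder, and that is our starting point.

\subsection*{Our results}
\textbf{Theorem \ref{thm1}} covers the regime without inertia in which the
rescaled damping vanishes. \textbf{Theorem \ref{thm2}} covers the regime in
which damping and inertia both survive. Three observations shorten the proofs.

First, we correct the test functions so that their stresses converge strongly to
a \emph{planar} field. Such a field does not see the transverse strain of the
solution, so that strain never has to be identified. This removes the
identification steps of \cite{BDR}, together with the nonlocal operator
$\mathcal M_{\mathrm{VE}}$ and its differential equation.

Second, when the damping vanishes, so does the viscous stress at almost every
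time. At such a time the problem is static and its limit has a unique solution.
This gives pointwise weak convergence of the displacements, which suffices
because the trace is compact. The strong convergence argument that is central in
\cite{BDR} is not needed.

Third, when the damping survives, the energy balance is equivalent to an identity
on the contact surface. There the contact force converges strongly, so the limit
passage is immediate and no pointwise information on the converging velocities
is required.

Theorem \ref{thm1} contains \cite[Theorem 1]{BDR}, and it dispenses with the
requirements that the perimeter term persist and that the penalty on
interpenetration vanish. Theorem \ref{thm2} gives the compactness, the momentum
balance and the semistability of \cite[Theorem 2]{BDR} under the hypotheses
stated there.

\emph{The remaining assertion of that theorem, the energy-dissipation
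inequality, is false under those hypotheses as written}, see Section
\ref{ss:example}. The obstruction is an in-plane inertial load concentrated near
$t=0$, which the proof in \cite{BDR} treats as negligible. We prove the
inequality whenever that load is negligible, and more generally whenever the
initial perimeter energies converge. A few more lines give equality, which was
left open in \cite{BDR}.

The individual tools are known. Correcting the test function is the idea of
Murat and Tartar \cite{MT}, and our corrector is the usual one of linear plate
theory, cf.\ \cite{Cia,MM,BDR}. The use of submodularity of the perimeter for
irreversible evolutions comes from Thomas \cite{Tho}, see also \cite{RT15}.
Recovering the displacement at a fixed time from the delamination variable is
familiar in delamination, cf.\ \cite{Rou13,RTP}. Splitting off the mechanical
energy identity, and the Riemann sums for the reverse inequality, follow
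\cite{Rou09,Rou10}. We use no result of \cite{BDR}.

\subsection*{Plan of the paper}
Section \ref{s:setup} describes the rescaled systems and the plate model, and
Section \ref{s:results} states the theorems. Section \ref{s:prelim} contains the
two static lemmas and the a priori estimate. The theorems are proved in Sections
\ref{s:proof1} and \ref{s:proof2}, and the latter ends with the counterexample.

\section{Semistable Energetic solutions and the plate model}\label{s:setup}

\begin{notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2:=L^2(\Omega)$, for scalar, vector or matrix fields. The subscript ``loc''
means ``on $(0,T)$ for every $T>0$''. The constants $c,C,C_T>0$ do not depend on
$k$. A symmetric $3\times3$ matrix is \emph{planar} if its third row and column
vanish, and \emph{transverse} if its upper left $2\times2$ block vanishes. These
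two subspaces are orthogonal complements.
\end{notation}

\paragraph{Geometric setup.}
Let $\omega=\omega_+\cup\gC\cup\omega_-\subset\R^2$ be a bounded Lipschitz
domain, divided by the arc $\gC$ into two Lipschitz domains $\omega_\pm$. The set
$\gD\subset\partial\omega$ stays away from $\gC$ and meets each of
$\partial\omega_\pm$ in a set of positive length. With $I=(-\frac12,\frac12)$,
put $\Omega=\omega\times I$, $\GC=\gC\times I$ and $\GD=\gD\times I$. Let $n$ be
the unit normal to $\GC$, which is horizontal. Arclength identifies $\GC$ with a
rectangle. We use the spaces
\begin{gather*}
V:=\{v\in H^1(\Omega{\setminus}\GC;\R^3): v=0\text{ on }\GD\},\qquad
K:=\{v\in V: e(v)\text{ is planar}\},\\
\calZ:=\{z\in L^\infty(\GC):0\le z\le1\}.
\end{gather*}
Thus $K$ is the space of Kirchhoff--Love displacements. Integrating
$e(v)_{i3}=0$ shows that, for $v\in K$, the component $v_3$ is independent of
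$x_3$ and $\partial_iv_3=-12\int_Ix_3v_i\dd x_3$ for $i=1,2$. Hence
$v\mapsto v_3$ is bounded from $K$ into $H^2_{\gD}(\omega{\setminus}\gC)$, and
regularity in time of a $K$-valued curve passes to its third component in that
space.

Fix thicknesses $\eps_k\in(0,1]$ with $\eps_k\to0$. The rescaled strain is the
symmetric matrix given, for $i,j\in\{1,2\}$, by
\[
e_k(v)_{ij}=e(v)_{ij},\qquad e_k(v)_{i3}=\eps_k^{-1}e(v)_{i3},\qquad
e_k(v)_{33}=\eps_k^{-2}e(v)_{33}.
\]
By the definition and by Korn's inequality on $\omega_\pm\times I$, for all
$v\in V$
\begin{equation}\label{korn}
e_k(v)-e(v)\ \text{ is transverse},\qquad
\|v\|_V\le C\|e(v)\|\le C\|e_k(v)\|.
\end{equation}
The jump operator $\jump{\cdot}:V\to L^2(\GC;\R^3)$ is compact.

Let $\calG(z)$ be the perimeter of $Z$ in $\GC$ if $z$ is the characteristic
function of $Z$, and $+\infty$ if $z$ is not a characteristic function. We agree
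that $0\cdot\calG=0$. The functional $\calG$ is lower semicontinuous and has
compact sublevels in $L^1(\GC)$, and
\begin{equation}\label{submod}
\calG(\chi\zeta)+\calG(\max\{\chi,\zeta\})\le\calG(\chi)+\calG(\zeta)
\end{equation}
for characteristic functions $\chi,\zeta$, see \cite[Prop.\ 3.38, Thm.\ 3.39]{AFP}.

\subsection{The rescaled systems}
The elasticity tensor $\bbC$ and the viscosity tensors $\bbD_k$ are constant,
symmetric and positive definite on symmetric matrices. We fix $\kappa,\lambda>0$,
and coefficients $a_0^k,a_1^k>0$ and $\varrho_k,b_k,\nu_k\ge0$. The rescaled
viscosity and mass are
\[
\sfD_k:=\eps_k\bbD_k,\qquad \sfm_k:=\varrho_k\operatorname{diag}(\eps_k^2,\eps_k^2,1).
\]
The force $f_k\in W^{1,1}_\loc(0,\infty;L^2)$ and the Dirichlet datum
$w_k\in W^{2,1}_\loc(0,\infty;H^1(\Omega))\cap W^{3,1}_\loc(0,\infty;L^2)$ enter
through the load
\begin{gather*}
\langle\calF_k(t),v\rangle:=(h_k(t),v)-(\Sigma_k(t),e_k(v)),\\
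h_k:=f_k-\sfm_k\ddot w_k,\qquad \Sigma_k:=\bbC e_k(w_k)+\sfD_ke_k(\dot w_k).
\end{gather*}
Let $\widehat\alpha(y):=\lambda^{-1}\min\{y\cdot n,0\}^2$. This function is
convex and independent of $y_3$, and its gradient $\alpha$ is Lipschitz. For
$v,\varphi\in V$ and $z\in\calZ$, the surface energy, its derivative in $v$ (the
\emph{contact force}) and the total energy are
\begin{align*}
\calS_k(v,z)&:=\int_{\GC}\Big(\nu_k\widehat\alpha(\jump v)+\tfrac\kappa2z|\jump v|^2-a_0^kz\Big)+b_k\calG(z),\\
\langle\calN_k(v,z),\varphi\rangle&:=\int_{\GC}\big(\nu_k\alpha(\jump v)+\kappa z\jump v\big)\cdot\jump\varphi,\\
\calE_k(t,v,z)&:=\tfrac12(\bbC e_k(v),e_k(v))-\langle\calF_k(t),v\rangle+\calS_k(v,z).
\end{align*}
The kinetic energy is $\calK_k(y):=\frac12(\sfm_ky,y)$. A pair $(v,z)$ is
\emph{semistable} for the $k$-th system if
\begin{equation}\label{semi}
\calS_k(v,z)\le\calS_k(v,\tilde z)+a_1^k\int_{\GC}(z-\tilde z)
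\qquad\text{for all }\tilde z\in\calZ\text{ with }\tilde z\le z.
\end{equation}

\begin{definition}\label{def}
A \emph{Balanced Semistable Energetic solution} of the $k$-th system consists of
$u_k\in H^1_\loc(0,\infty;V)$, with $\sfm_k\dot u_k\in H^1_\loc(0,\infty;V^*)$,
and a non-increasing $z_k:[0,\infty)\to\calZ$, such that
\[
u_k(0)=u_0^k,\qquad \sfm_k\dot u_k(0)=\sfm_k\dot u_0^k,\qquad z_k(0)=z_0^k,
\]
and the following hold.
\begin{itemize}
\item[-] For almost all $t$ and all $\varphi\in V$,
\begin{equation}\label{Mk}
\langle\sfm_k\ddot u_k,\varphi\rangle+(\sfD_ke_k(\dot u_k)+\bbC e_k(u_k),e_k(\varphi))
+\langle\calN_k(u_k,z_k),\varphi\rangle=\langle\calF_k,\varphi\rangle.
\end{equation}
\item[-] The pair $(u_k(t),z_k(t))$ is semistable for all $t\ge0$.
\item[-] For all $t\ge0$, with $\Var_k(t):=a_1^k\int_{\GC}(z_0^k-z_k(t))$,
\begin{equation}\label{Ek}
\begin{aligned}
&\calK_k(\dot u_k(t))+\int_0^t(\sfD_ke_k(\dot u_k),e_k(\dot u_k))\dd s+\Var_k(t)+\calE_k(t,u_k(t),z_k(t))\\
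&\qquad=\calK_k(\dot u_0^k)+\calE_k(0,u_0^k,z_0^k)-\int_0^t\langle\dot\calF_k,u_k\rangle\dd s.
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

This is the rescaled system of \cite[Section 3.1]{BDR}. There the restrictions
$0\le z\le1$, $\tilde z\le z$ and the monotonicity of $z_k$ are expressed by
letting the energy and the dissipation take the value $+\infty$.

\subsection{The plate model}
For a symmetric matrix $A$, let $\bbM A$ be the unique symmetric matrix such that
\[
A-\bbM A\ \text{ is transverse},\qquad \bbC\bbM A\ \text{ is planar}.
\]
In other words, $\mathrm{Id}-\bbM$ is the projection onto the transverse matrices
which is orthogonal for the product $\bbC A:B$. The reduced tensor
$\Cr:=\bbC\bbM$ satisfies $\Cr A:B=\bbC\bbM A:\bbM B$. Hence it is symmetric, it
has planar values, it vanishes on transverse matrices, and
\begin{equation}\label{Cr}
c\,|\text{planar part of }A|^2\le\Cr A:A\le\bbC A:A.
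\end{equation}
In both regimes $\sfD_k$ will converge to a tensor $\sfD$ for which
$\Dr:=\sfD\bbM$ has planar values. Then $\Dr A:B=\sfD\bbM A:\bbM B$, so $\Dr$ is
symmetric too.

The plate model is obtained by dropping the index $k$ and replacing $V$, $\bbC$,
$\sfD_k$ by $K$, $\Cr$, $\Dr$. Explicitly,
$\sfm:=\varrho\operatorname{diag}(0,0,1)$, $\calK(y):=\frac\varrho2\|y_3\|^2$, and
\begin{gather*}
\langle\calF(t),v\rangle:=(h(t),v)-(\Sigma(t),e(v)),\qquad
h:=f-\sfm\ddot w,\qquad\Sigma:=\Cr e(w)+\Dr e(\dot w),\\
\calE(t,v,z):=\tfrac12(\Cr e(v),e(v))-\langle\calF(t),v\rangle+\calS(v,z).
\end{gather*}
The objects $\calS$, $\calN$, $\Var$ and semistability are defined as above, with
the limiting coefficients. Note that $\Sigma$ is planar.

\section{The dimension reduction results}\label{s:results}
From now on, $(u_k,z_k)$ are solutions in the sense of Definition \ref{def}. The
following assumptions are common to both regimes.

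\begin{hypothesis}[Material parameters]\label{hA}
$a_0^k\to a_0>0$, $a_1^k\to a_1>0$, $b_k\to b\ge0$ and $\nu_k\to\nu\ge0$.
\end{hypothesis}

\begin{hypothesis}[External forces]\label{hB}
$f_k\to f$ in $W^{1,1}_\loc(0,\infty;L^2)$, and $e_k(w_k)\to\bbM e(w)$ in
$H^1_\loc(0,\infty;L^2)$ for some $w\in H^1_\loc(0,\infty;H^1(\Omega))$.
\end{hypothesis}

\begin{hypothesis}[Initial data]\label{hC}
$u_0^k\weakto u_0$ in $V$, $z_0^k\weaksto z_0$ in $L^\infty(\GC)$, and
$\sup_k\calE_k(0,u_0^k,z_0^k)<\infty$.
\end{hypothesis}

In both theorems the limit $z:[0,\infty)\to\calZ$ is non-increasing, hence of
bounded variation with values in $L^1(\GC)$. It satisfies $z(0)=z_0$ and, for
all $t\ge0$ and $T>0$,
\begin{equation}\label{zconv}
\begin{aligned}
&z_k(t)\weaksto z(t)\ \text{ in }L^\infty(\GC);\\
&\text{if }b>0:\quad z_k(t)\weaksto z(t)\ \text{ in }\mathrm{SBV}(\GC;\{0,1\}),\quad
\sup_{s\le T}\calG(z(s))<\infty.
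\end{aligned}
\end{equation}
The second convergence means convergence in $L^1(\GC)$ with bounded perimeters.

\subsection{Vanishing damping}
\begin{condition}\label{c1}
$\varrho_k=0$ for all $k$. For some $\beta\in(0,1)$ we have
$\eps_k^\beta\bbD_k\to0$, and $\eps_k^{1-\beta}e_k(\ddot w_k)$ is bounded in
$L^2_\loc(0,\infty;L^2)$. We put $\varrho:=0$ and $\sfD:=0$.
\end{condition}

\begin{maintheorem}\label{thm1}
Assume Hypotheses \ref{hA}--\ref{hC}, Condition \ref{c1}, and
$\calE_k(0,u_0^k,z_0^k)\to\calE(0,u_0,z_0)$. Then there are a subsequence,
$u\in L^\infty_\loc(0,\infty;K)$, and $z$ as in \eqref{zconv}, such that
$u_k(t)\weakto u(t)$ in $V$ for almost all $t$, and:
\begin{enumerate}
\item for almost all $t$ and all $\varphi\in K$,
\begin{equation}\label{M1}
(\Cr e(u(t)),e(\varphi))+\langle\calN(u(t),z(t)),\varphi\rangle=\langle\calF(t),\varphi\rangle;
\end{equation}
\item the pair $(u_0,z_0)$ is semistable, and so is $(u(t),z(t))$ for almost all $t$;
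\item for almost all $t$,
\begin{equation}\label{E1}
\Var(t)+\calE(t,u(t),z(t))\le\calE(0,u_0,z_0)-\int_0^t\langle\dot\calF,u\rangle\dd s.
\end{equation}
\end{enumerate}
\end{maintheorem}

The case $b>0$, $\nu=0$ contains \cite[Theorem 1]{BDR}.

\subsection{Persistent damping}
\begin{condition}\label{c2}
We have $\varrho_k\to\varrho>0$ and $\sfD_k\to\sfD$, where $\sfD$ is positive
definite and $\sfD\bbM$ has planar values. The sequences $w_k$ and $e_k(w_k)$ are
bounded in $H^2_\loc(0,\infty;L^2)$. In $W^{3,1}_\loc(0,\infty;L^2)$, the
sequences $\eps_k^2w_{k,1}$ and $\eps_k^2w_{k,2}$ are bounded and
$w_{k,3}\to w_3$. Finally, $\dot u_0^k\to\dot u_0$ in $L^2$.
\end{condition}

The in-plane inertial load contributes to the initial energy the amount
\[
\delta_k:=\varrho_k\eps_k^2\sum_{i=1}^2\big(\ddot w_{k,i}(0),u_{0,i}^k\big).
\]

\begin{maintheorem}\label{thm2}
Assume Hypotheses \ref{hA}--\ref{hC} and Condition \ref{c2}. Then there are a
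subsequence, $u\in H^1_\loc(0,\infty;K)$ with
$\dot u_3\in C([0,\infty);L^2(\omega))$ and
$\dot u_3(0)=\int_I\dot u_{0,3}\dd x_3$, and $z$ as in \eqref{zconv}, such that
the following hold for every $t\ge0$. We have $u_k(t)\weakto u(t)$ in $V$, and:
\begin{enumerate}
\item for all $\varphi\in L^2_\loc(0,\infty;K)\cap W^{1,1}_\loc(0,\infty;L^2)$,
\begin{equation}\label{M2}
\begin{aligned}
&\varrho(\dot u_3(t),\varphi_3(t))-\varrho(\dot u_{0,3},\varphi_3(0))-\int_0^t\varrho(\dot u_3,\dot\varphi_3)\dd s\\
&\quad+\int_0^t\Big((\Dr e(\dot u)+\Cr e(u),e(\varphi))+\langle\calN(u,z),\varphi\rangle\Big)\dd s
=\int_0^t\langle\calF,\varphi\rangle\dd s;
\end{aligned}
\end{equation}
\item the pair $(u(t),z(t))$ is semistable;
\item provided that
\begin{equation}\label{P}
b_k\calG(z_0^k)\to b\,\calG(z_0),
\end{equation}
the following inequality holds, and is in fact an equality:
\begin{equation}\label{E2}
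\begin{aligned}
&\calK(\dot u(t))+\int_0^t(\Dr e(\dot u),e(\dot u))\dd s+\Var(t)+\calE(t,u(t),z(t))\\
&\qquad\le\calK(\dot u(0))+\calE(0,u_0,z_0)-\int_0^t\langle\dot\calF,u\rangle\dd s.
\end{aligned}
\end{equation}
\end{enumerate}
Property \eqref{P} is automatic if $b_k\equiv0$. It also holds if
$\calE_k(0,u_0^k,z_0^k)\to\calE(0,u_0,z_0)$ and $\delta_k\to0$.
\end{maintheorem}

\begin{remark}[Comparison of the hypotheses]
In \cite[Theorem 2]{BDR}, both $\bbC$ and $\sfD$ map planar matrices to planar
matrices. Then $\bbM A$ is the planar part of $A$, so $\sfD\bbM$ has planar
values, and $\Cr,\Dr$ are the tensors used there. Moreover, the data $w_k$ are
assumed to have planar strain, to be bounded in $H^2_\loc(0,\infty;H^1(\Omega))$,
and to converge to $w$ in $H^1_\loc(0,\infty;H^1(\Omega))$. Then
$e_k(w_k)=e(w_k)$, which gives the second part of Hypothesis \ref{hB} and our
bounds on $w_k$ and $e_k(w_k)$. The rest of Hypotheses \ref{hA}--\ref{hC} and of
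Condition \ref{c2} is assumed there as well.

Our condition also admits $\sfD=c\,\bbC$ with arbitrary $\bbC$. Some restriction
on $\sfD$ is to be expected, because Kelvin--Voigt plates in general acquire a
memory term \cite{Licht}.
\end{remark}

\begin{remark}[On \eqref{P}]
Convergence of the initial energies is among the hypotheses of
\cite[Theorem 2]{BDR}, but $\delta_k\to0$ is not. However, Step 4 of the proof
given there discards, after averaging in $t$, the term
$\varrho_k\eps_k^2\sum_{i\le2}\int_0^t(\dddot w_{k,i},u_{k,i})\dd s$. By an
integration by parts, this term equals $-\delta_k$ up to an error that vanishes
in $L^2_\loc(0,\infty)$. So that step amounts to assuming $\delta_k\to0$, and
Theorem \ref{thm2} covers every situation in which it is valid. For instance,
$\delta_k\to0$ if $w_k$ does not depend on $k$.
\end{remark}

\section{Preliminary results}\label{s:prelim}
The dimension reduction takes place in the next two lemmas, which do not involve
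time. They apply equally along subsequences. We write $v_k\pto v$ if
$v_k\weakto v$ in $V$ and $\sup_k\|e_k(v_k)\|<\infty$.

\begin{lemma}[Bulk terms]\label{l:bulk}
\emph{(a)} If $v_k\pto v$, then $v\in K$ and
\begin{gather}
(\Cr e(v),e(v))\le\liminf_k\,(\bbC e_k(v_k),e_k(v_k)),\label{lsc}\\
(\sigma_k,e_k(v_k))\to(\sigma,e(v))\quad\text{whenever $\sigma_k\to\sigma$ in $L^2$ and $\sigma$ is planar.}\label{pair}
\end{gather}
\emph{(b)} For every $\varphi\in K$ there are $\varphi_k\to\varphi$ in $V$ with
$e_k(\varphi_k)\to\bbM e(\varphi)$ in $L^2$. In particular, $\varphi_k\pto\varphi$,
and $\bbC e_k(\varphi_k)$ and $\sfD_ke_k(\varphi_k)$ converge in $L^2$ to the
planar fields $\Cr e(\varphi)$ and $\Dr e(\varphi)$.
\end{lemma}

\begin{proof}
(a) Since $\|e(v_k)_{i3}\|\le\eps_k\|e_k(v_k)\|\to0$ for $i=1,2,3$, we have
$v\in K$. By \eqref{Cr} and \eqref{korn},
$\bbC e_k(v_k):e_k(v_k)\ge\Cr e(v_k):e(v_k)$, so \eqref{lsc} follows from weak
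lower semicontinuity. By \eqref{korn} again,
$(\sigma_k,e_k(v_k))=(\sigma_k-\sigma,e_k(v_k))+(\sigma,e(v_k))$, which gives
\eqref{pair}.

(b) The field $\tau:=\bbM e(\varphi)-e(\varphi)$ is transverse. Choose transverse
fields $\tau^k\in C_c^\infty(\Omega{\setminus}\GC)$ converging to $\tau$ in $L^2$
so slowly that $\eps_k\|\tau^k\|_{H^1}\to0$, and put
\[
\psi_k(x):=\int_0^{x_3}\big(2\eps_k\tau^k_{13},\,2\eps_k\tau^k_{23},\,\eps_k^2\tau^k_{33}\big)(x_1,x_2,s)\dd s.
\]
Then $\psi_k\in V$, and differentiation gives
$\|\psi_k\|_V+\|e_k(\psi_k)-\tau^k\|\le C\eps_k\|\tau^k\|_{H^1}$. As
$e_k(\varphi)=e(\varphi)$, we can take $\varphi_k:=\varphi+\psi_k$.
\end{proof}

\begin{lemma}[Surface terms]\label{l:surf}
Assume Hypothesis \ref{hA}. Let $v_k\weakto v$ in $V$, and let $\zeta_k\in\calZ$
satisfy $\zeta_k\weaksto\zeta$ in $L^\infty(\GC)$ and
$\sup_kb_k\calG(\zeta_k)<\infty$. Then:
\begin{itemize}
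\item[\emph{(a)}] $\calN_k(v_k,\zeta_k)\to\calN(v,\zeta)$ strongly in $V^*$.
\item[\emph{(b)}] $\calS_k(v_k,\zeta_k)-b_k\calG(\zeta_k)\to\calS(v,\zeta)-b\,\calG(\zeta)$
and $b\,\calG(\zeta)\le\liminf_kb_k\calG(\zeta_k)$. If $b>0$, then
$\zeta_k\to\zeta$ in $L^1(\GC)$.
\item[\emph{(c)}] If $(v_k,\zeta_k)$ is semistable for the $k$-th system for
every $k$, then $(v,\zeta)$ is semistable for the plate.
\end{itemize}
\end{lemma}

\begin{proof}
The jumps $\jump{v_k}$ converge strongly in $L^2(\GC)$. Hence
$\nu_k\alpha(\jump{v_k})+\kappa\zeta_k\jump{v_k}$ converges weakly in $L^2(\GC)$
to $\nu\alpha(\jump v)+\kappa\zeta\jump v$. The adjoint of the jump operator is
compact, so (a) follows. The strong convergence of the jumps also gives the first
claim in (b). The other two follow from the compactness and lower semicontinuity
of the perimeter if $b>0$, and there is nothing to prove if $b=0$.

(c) The functions $g_k:=\frac\kappa2|\jump{v_k}|^2-a_0^k-a_1^k$ converge in
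$L^1(\GC)$ to $g:=\frac\kappa2|\jump v|^2-a_0-a_1$. We must show that
\begin{equation}\label{semi2}
\int_{\GC}g\,(\zeta-\tilde z)\le b\,\calG(\tilde z)-b\,\calG(\zeta)
\qquad\text{for }0\le\tilde z\le\zeta.
\end{equation}
Let $\chi$ be a characteristic function with $\calG(\chi)<\infty$. Testing
\eqref{semi} with $\chi\zeta_k$ and using \eqref{submod} (which is not needed if
$b_k=0$), we get
\begin{equation}\label{cut}
\int_{\GC}g_k\zeta_k(1-\chi)\le b_k\calG(\chi\zeta_k)-b_k\calG(\zeta_k)
\le b_k\calG(\chi)-b_k\calG(\max\{\chi,\zeta_k\}).
\end{equation}
The left-hand side tends to $\int_{\GC}g\zeta(1-\chi)$.

If $b>0$, we may assume $\calG(\tilde z)<\infty$ and take $\chi=\tilde z$. Then
$\zeta(1-\chi)=\zeta-\tilde z$ and $\max\{\chi,\zeta_k\}\to\zeta$ in $L^1(\GC)$,
so lower semicontinuity turns \eqref{cut} into \eqref{semi2}.

If $b=0$, the right-hand side of \eqref{cut} is at most $b_k\calG(\chi)\to0$.
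Letting $1-\chi$ run through the characteristic functions of rectangles, we find
$g\zeta\le0$ almost everywhere. Thus $g\le0$ where $\zeta>0$, and \eqref{semi2}
follows.
\end{proof}

Write $L_k:=(h_k,\Sigma_k)$ and $L:=(h,\Sigma)$. Inserting Hypothesis \ref{hB}
and either condition into the definitions, we see that $L$ belongs to
$W^{1,1}_\loc(0,\infty;L^2)$, that $L_k$ is bounded in this space, and that
\begin{equation}\label{loads}
L_k\to L\quad\text{in }
\begin{cases}
W^{1,1}_\loc(0,\infty;L^2)&\text{under Condition \ref{c1}},\\
L^2_\loc(0,\infty;L^2)&\text{under Condition \ref{c2}}.
\end{cases}
\end{equation}
In the first case we used that $\sfD_ke_k(\ddot w_k)$ is the product of
$\eps_k^\beta\bbD_k\to0$ and the bounded sequence
$\eps_k^{1-\beta}e_k(\ddot w_k)$.

\begin{proposition}[A priori estimate]\label{p:est}
Assume Hypotheses \ref{hA}--\ref{hC} and either condition. Then, for
$0\le t\le T$,
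\begin{equation}\label{est}
\|e_k(u_k(t))\|^2+b_k\calG(z_k(t))+\int_0^t(\sfD_ke_k(\dot u_k),e_k(\dot u_k))\dd s\le C_T.
\end{equation}
Moreover, \eqref{zconv} holds along a subsequence, for a non-increasing $z$ with
$z(0)=z_0$. In particular, $\Var_k(t)\to\Var(t)$ for all $t$.
\end{proposition}

\begin{proof}
Let $\mu_k:=\max_{[0,T]}\|e_k(u_k)\|$, which is finite. By \eqref{korn} and the
bound on $L_k$,
\[
|\langle\calF_k(t),u_k(t)\rangle|+\int_0^T|\langle\dot\calF_k,u_k\rangle|\dd s\le C_T\mu_k.
\]
Since $\calS_k\ge b_k\calG-C$, the balance \eqref{Ek} bounds the left-hand side
of \eqref{est} by $C_T(1+\mu_k)$. Thus $\mu_k^2\le C_T(1+\mu_k)$, and \eqref{est}
follows.

For $0\le\phi\in L^1(\GC)$, the functions $t\mapsto\int_{\GC}\phi z_k(t)$ are
non-increasing and uniformly bounded. Apply Helly's theorem and a diagonal
argument to a countable dense family of such $\phi$. This gives a subsequence
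along which $z_k(t)$ converges weakly$^*$ for all $t$. The second line of
\eqref{zconv} follows from \eqref{est} and Lemma \ref{l:surf}(b).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:proof1}
We start from the subsequence of Proposition \ref{p:est}.

\step{Step 0: the viscous stress vanishes.}
We have $|\sfD_kA|^2\le|\sfD_k|\,\sfD_kA:A$, where the operator norm $|\sfD_k|$
tends to $0$. Hence \eqref{est} gives $\sfD_ke_k(\dot u_k)\to0$ in
$L^2_\loc(0,\infty;L^2)$. After a further extraction, almost every $t$ is
\emph{good}, meaning that $\sfD_ke_k(\dot u_k(t))\to0$ in $L^2$ and that
\eqref{Mk} holds at $t$ for all $k$.

\step{Step 1: momentum balance and semistability.}
Fix a good $t$. By \eqref{est} and \eqref{korn}, $u_k(t)$ is bounded in $V$. Let
$v$ be a weak cluster point, so that $u_k(t)\pto v\in K$ along a subsequence.
Given $\varphi\in K$, test \eqref{Mk} at time $t$ with $\varphi_k$ from Lemma
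\ref{l:bulk}(b). The viscous term tends to $0$. By \eqref{pair}, the elastic term
satisfies
\[
(\bbC e_k(\varphi_k),e_k(u_k(t)))\to(\Cr e(\varphi),e(v)).
\]
The load converges by \eqref{loads} and \eqref{pair}, and the contact force by
Lemma \ref{l:surf}(a). Therefore
\[
(\Cr e(v),e(\varphi))+\langle\calN(v,z(t)),\varphi\rangle=\langle\calF(t),\varphi\rangle
\qquad\text{for all }\varphi\in K.
\]
This equation has at most one solution in $K$. Indeed, its first term is coercive
on $K$ by \eqref{Cr} and \eqref{korn}, and $\calN(\cdot,z(t))$ is monotone, being
the derivative of a convex functional.

Call the solution $u(t)$. As the cluster point is unique, $u_k(t)\pto u(t)$
without any extraction depending on $t$, and \eqref{M1} holds. Being an almost
everywhere weak limit, $u$ is measurable, and $u\in L^\infty_\loc(0,\infty;K)$ by
\eqref{est}. Lemma \ref{l:surf}(c) gives semistability at every good $t$ and for
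$(u_0,z_0)$.

\step{Step 2: energy-dissipation inequality.}
Write \eqref{Ek} at a good $t$ and drop the viscous dissipation. By Lemma
\ref{l:bulk}(a), Lemma \ref{l:surf}(b) and \eqref{loads},
\[
\Var(t)+\calE(t,u(t),z(t))\le\liminf_k\big(\Var_k(t)+\calE_k(t,u_k(t),z_k(t))\big).
\]
The initial energies converge by assumption. Since $\dot\Sigma$ is planar,
\eqref{korn} and \eqref{est} give
\[
\Big|\int_0^t\langle\dot\calF_k-\dot\calF,u_k\rangle\dd s\Big|\le C_t\|\dot L_k-\dot L\|_{L^1(0,t;L^2)}\to0.
\]
Finally, $\int_0^t\langle\dot\calF,u_k\rangle\dd s\to\int_0^t\langle\dot\calF,u\rangle\dd s$
by dominated convergence. This proves \eqref{E1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{s:proof2}

\subsection{A chain rule}
We need the classical chain rule of Lions and Magenes \cite{LM} for a possibly
degenerate mass. The usual proof applies, and we include it.

\begin{lemma}\label{l:chain}
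Let $X$ be a closed subspace of $V$ and $\sfa$ a symmetric positive semidefinite
$3\times3$ matrix. Let $y\in L^2(0,T;X)$, and suppose that $\sfa y$, acting on
$X$ through the $L^2$ product, belongs to $H^1(0,T;X^*)$ with derivative $Y$.
Then $\sfa^{1/2}y\in C([0,T];L^2)$ and, for all $t\in[0,T]$ and
$\varphi\in L^2(0,T;X)\cap W^{1,1}(0,T;L^2)$,
\[
\tfrac12(\sfa y,y)\Big|_0^t=\int_0^t\langle Y,y\rangle\dd s,\qquad
(\sfa y,\varphi)\Big|_0^t=\int_0^t\big(\langle Y,\varphi\rangle+(\sfa y,\dot\varphi)\big)\dd s.
\]
\end{lemma}

\begin{proof}
Extend $y$ and $\varphi$ evenly across $0$ and $T$, and mollify in time. The
mollifications satisfy $y_j\to y$ in $L^2(0,T;X)$, $\sfa\dot y_j\to Y$ in
$L^2(0,T;X^*)$, and $\varphi_j\to\varphi$ in $L^2(0,T;X)\cap W^{1,1}(0,T;L^2)$,
hence uniformly in $L^2$. For smooth curves both identities are elementary.
Writing the first one for $\eta=y_i-y_j$ between $s$ and $t$, and averaging in
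$s$, we get
\[
\|\sfa^{1/2}\eta(t)\|^2\le\frac1T\int_0^T\|\sfa^{1/2}\eta\|^2\dd s
+2\|\sfa\dot\eta\|_{L^2(0,T;X^*)}\|\eta\|_{L^2(0,T;X)}.
\]
So $\sfa^{1/2}y_j$ converges in $C([0,T];L^2)$, and both identities pass to the
limit.
\end{proof}

\subsection{The limit passage}
We again start from the subsequence of Proposition \ref{p:est}.

\step{Step 0: compactness and semistability.}
Since $\sfD_k\to\sfD$ and $\sfD$ is positive definite, \eqref{est} and
\eqref{korn} bound $u_k$ in $H^1_\loc(0,\infty;V)$. Extract a subsequence
converging weakly to some $u$ in this space. Evaluation at a given time is linear
and continuous, so $u_k(t)\pto u(t)\in K$ for every $t\ge0$. Thus Lemma
\ref{l:surf} applies at every $t$. It gives assertion 2 and, by dominated
convergence,
\begin{equation}\label{Nconv}
\calN_k(u_k,z_k)\to\calN(u,z)\quad\text{strongly in }L^2_\loc(0,\infty;V^*).
\end{equation}

\step{Step 1: momentum balance.}
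Given $\varphi\in K$, test \eqref{Mk} with $\varphi_k$ from Lemma
\ref{l:bulk}(b) and integrate in time:
\begin{align*}
(\sfm_k\dot u_k(t),\varphi_k)={}&(\sfm_k\dot u_0^k,\varphi_k)-\big(\sfD_ke_k(\varphi_k),e_k(u_k(t)-u_0^k)\big)\\
&+\int_0^t\Big(\langle\calF_k-\calN_k(u_k,z_k),\varphi_k\rangle-(\bbC e_k(\varphi_k),e_k(u_k))\Big)\dd s.
\end{align*}
The left-hand side converges weakly in $L^2(0,T)$ to $(\sfm\dot u,\varphi)$. The
right-hand side is uniformly bounded on $[0,T]$, and it converges for every $t$
by \eqref{pair}, \eqref{loads} and \eqref{Nconv}. Hence, for almost all $t$,
\[
(\sfm\dot u(t),\varphi)=(\sfm\dot u_0,\varphi)+\int_0^t\langle Y,\varphi\rangle\dd s,
\]
where $Y\in L^2_\loc(0,\infty;K^*)$ is defined by
\[
\langle Y,\varphi\rangle:=\langle\calF-\calN(u,z),\varphi\rangle-(\Dr e(\dot u)+\Cr e(u),e(\varphi)).
\]
Since $K$ is separable, the exceptional set can be chosen independent of
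$\varphi$. So Lemma \ref{l:chain} applies with $X=K$, $\sfa=\sfm$ and $y=\dot u$.
It shows that $\dot u_3$ is continuous with values in $L^2(\omega)$, and then
$(\dot u_3(0)-\dot u_{0,3},\varphi_3)=0$ for all $\varphi\in K$. Taking
$\varphi=(-x_3\nabla\psi,\psi)$ with $\psi\in C_c^\infty(\omega{\setminus}\gC)$
gives $\dot u_3(0)=\int_I\dot u_{0,3}\dd x_3$. The second identity of the lemma
is now \eqref{M2}.

\step{Step 2: energy-dissipation inequality.}
The first identity of Lemma \ref{l:chain}, with the load integrated by parts,
reads
\begin{multline*}
\Big[\calK(\dot u)+\tfrac12(\Cr e(u),e(u))-\langle\calF,u\rangle\Big]_0^t
+\int_0^t\Big((\Dr e(\dot u),e(\dot u))+\langle\dot\calF,u\rangle\Big)\dd s\\
=-\int_0^t\langle\calN(u,z),\dot u\rangle\dd s.
\end{multline*}
Therefore the left-hand side of \eqref{E2} minus its right-hand side equals
\begin{equation}\label{Delta}
\Delta(t):=\calS(u(t),z(t))-\calS(u_0,z_0)+\Var(t)-\int_0^t\langle\calN(u,z),\dot u\rangle\dd s.
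\end{equation}
The same computation for \eqref{Mk}, with $X=V$ and $\sfa=\sfm_k$, shows that
\eqref{Ek} is equivalent to $\Delta_k(t)=0$, where $\Delta_k$ is the expression
\eqref{Delta} for the $k$-th system.

The integrals in $\Delta_k$ converge, by \eqref{Nconv} and the weak convergence
of $\dot u_k$ in $L^2_\loc(0,\infty;V)$. By Lemma \ref{l:surf}(b), the surface
energy at time $t$ is lower semicontinuous, and the one at time $0$ converges if
\eqref{P} holds. In that case $\Delta(t)\le\liminf_k\Delta_k(t)=0$, which is
\eqref{E2}.

\step{Step 3: sufficient conditions for \eqref{P}.}
The case $b_k\equiv0$ is trivial. For the other one, note that $\Sigma_k$ is
bounded in $H^1(0,T;L^2)$ and converges in $L^2(0,T;L^2)$, hence uniformly. So
$\langle\calF_k(0),u_0^k\rangle+\delta_k\to\langle\calF(0),u_0\rangle$ by
\eqref{pair}. Together with \eqref{lsc} and Lemma \ref{l:surf}(b), this yields
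\[
\limsup_kb_k\calG(z_0^k)-b\,\calG(z_0)\le\limsup_k\big(\calE_k(0,u_0^k,z_0^k)-\delta_k\big)-\calE(0,u_0,z_0)=0.
\]
Lower semicontinuity then gives \eqref{P}.

\step{Step 4: equality.}
This step is not needed for the statement of \cite{BDR}. Let
$0=t_0<\dots<t_m=t$. Semistability at $t_{j-1}$, tested with $z(t_j)$, gives
\begin{align*}
\calS(u(t_{j-1}),z(t_{j-1}))\le{}&\calS(u(t_j),z(t_j))-\int_{t_{j-1}}^{t_j}\langle\calN(u(s),z(t_j)),\dot u(s)\rangle\dd s\\
&+\Var(t_j)-\Var(t_{j-1}).
\end{align*}
Sum over $j$ and let the mesh tend to $0$. The monotone curve $z$ is continuous
in $L^1(\GC)$ outside a countable set of times, so dominated convergence gives
$\Delta(t)\ge0$.\qed

\subsection{A counterexample without \eqref{P}}\label{ss:example}
We construct solutions that satisfy all the hypotheses of \cite[Theorem 2]{BDR}
and whose limit violates \eqref{E2} at every $t>0$.

Let $\omega=(-1,1)\times(0,1)$, $\gC=\{0\}\times(0,1)$ and
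$\gD=\{\pm1\}\times(0,1)$, so that $\GC$ is a unit square. Take
$\bbC=\sfD_k=\mathrm{Id}$, $\varrho_k=1$, $a_0^k=a_1^k=\frac12$,
$b_k=\frac1{8k}$ and $\nu_k=\frac1k$. Put $\vartheta:=\pi/16$.

\paragraph{The displacement.}
Let $u_0:=(\psi(x_1,x_2),0,0)\in K$, with $\psi\in C_c^\infty(\omega_+)$ and
$\|u_0\|^2=\vartheta$. Define $\theta_k$ by
$\theta_k(0)=\dot\theta_k(0)=0$ and
$\ddot\theta_k(t)=-\eps_k^{-2}\exp(-t/\eps_k^4)$, and set
\[
f_k:=-\operatorname{div}e(u_0),\qquad w_k:=\theta_ku_0,\qquad u_k:=(1-\theta_k)u_0.
\]
We have $|\dot\theta_k|\le\eps_k^2$,
$\|\ddot\theta_k\|^2_{L^2(0,\infty)}=\frac12$ and
$\eps_k^2\|\dddot\theta_k\|_{L^1(0,\infty)}=1$. So the data $w_k$ have planar
strain and meet all the requirements, with $w=0$ and $\delta_k=-\vartheta$. The
initial data are $u_0^k=u_0$ and $\dot u_0^k=0$. Since $u_k+w_k\equiv u_0$ and
$\jump{u_k}=0$, equation \eqref{Mk} holds for any $z_k$.

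\paragraph{The adhesive.}
Divide $\GC$ into $k^2$ equal squares, and let $z_0^k$ be the characteristic
function of the union of the discs of radius $r=\frac1{4k}$ about their centres.
Put $z_k(t):=0$ for $t>0$. Then
\[
\int_{\GC}z_0^k=b_k\calG(z_0^k)=\vartheta,\qquad z_0^k\weaksto z_0\equiv\vartheta.
\]
By the isoperimetric inequality, a subset $A$ of one disc has perimeter at least
$2\sqrt{\pi|A|}\ge2|A|/r=|A|/b_k$. Hence
$b_k\calG(\tilde z)\ge\int_{\GC}\tilde z$ for all $0\le\tilde z\le z_0^k$, which
is the semistability of $(u_0,z_0^k)$. Semistability for $t>0$ is trivial. Also,
$\calS_k(u_0,z_0^k)=\vartheta/2=\Var_k(t)$ for $t>0$, so $\Delta_k\equiv0$. Thus
$(u_k,z_k)$ is a solution in the sense of Definition \ref{def}.

\paragraph{The limit.}
The pair $(u_0,z_0)$ is semistable, because $b=0$ and $\jump{u_0}=0$. The initial
energies converge, because
\[
\calE_k(0,u_0,z_0^k)-\calE(0,u_0,z_0)=\delta_k+b_k\calG(z_0^k)=0.
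\]
Every subsequence has the limit $u\equiv u_0$, with $z(t)=0$ for $t>0$. For this
pair $\calS(u_0,z_0)=-\vartheta/2$ and $\Var(t)=\vartheta/2$, so
$\Delta(t)=\vartheta>0$ for all $t>0$, and \eqref{E2} fails.

In the initial energy, $\delta_k$ cancels an excess of perimeter which then pays
for the debonding. Condition \eqref{P} excludes exactly this excess.

{\small
\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{BDR} G.~Bonfanti, E.~Davoli, and R.~Rossi.
A coupled rate-dependent/rate-independent system for adhesive contact in
Kirchhoff--Love plates. \emph{Adv. Calc. Var.}, 2025.
Statements are quoted from arXiv:2307.06327.

\bibitem{Cia} P.~G. Ciarlet.
\emph{Mathematical Elasticity, Vol.~II: Theory of Plates}. North-Holland, 1997.

\bibitem{FPRZ} L.~Freddi, R.~Paroni, T.~Roub\'{\i}\v{c}ek, and C.~Zanini.
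Quasistatic delamination models for Kirchhoff--Love plates.
\emph{ZAMM Z. Angew. Math. Mech.}, 91:845--865, 2011.

\bibitem{Licht} C.~Licht.
Thin linearly viscoelastic Kelvin--Voigt plates.
\emph{C. R. M\'ecanique}, 341:697--700, 2013.

\bibitem{LM} J.-L. Lions and E.~Magenes.
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}.
Springer, 1972.

\bibitem{MM} G.~B. Maggiani and M.~G. Mora.
A dynamic evolution model for perfectly plastic plates.
\emph{Math. Models Methods Appl. Sci.}, 26:1825--1864, 2016.

\bibitem{MT} F.~Murat and L.~Tartar.
$H$-convergence. In \emph{Topics in the Mathematical Modelling of Composite
Materials}, pages 21--43. Birkh\"auser, 1997.

\bibitem{RT15} R.~Rossi and M.~Thomas.
From an adhesive to a brittle delamination model in thermo-visco-elasticity.
\emph{ESAIM Control Optim. Calc. Var.}, 21:1--59, 2015.

\bibitem{RTa} R.~Rossi and M.~Thomas.
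Coupling rate-independent and rate-dependent processes: existence results.
\emph{SIAM J. Math. Anal.}, 49:1419--1494, 2017.

\bibitem{RTb} R.~Rossi and M.~Thomas.
From adhesive to brittle delamination in visco-elastodynamics.
\emph{Math. Models Methods Appl. Sci.}, 27:1489--1546, 2017.

\bibitem{Rou09} T.~Roub\'{\i}\v{c}ek.
Rate-independent processes in viscous solids at small strains.
\emph{Math. Methods Appl. Sci.}, 32:825--862, 2009.

\bibitem{Rou10} T.~Roub\'{\i}\v{c}ek.
Thermodynamics of rate-independent processes in viscous solids at small strains.
\emph{SIAM J. Math. Anal.}, 42:256--297, 2010.

\bibitem{Rou13} T.~Roub\'{\i}\v{c}ek.
Adhesive contact of visco-elastic bodies and defect measures arising by vanishing
viscosity. \emph{SIAM J. Math. Anal.}, 45:101--126, 2013.

\bibitem{RTP} T.~Roub\'{\i}\v{c}ek, M.~Thomas, and C.~G. Panagiotopoulos.
Stress-driven local-solution approach to quasistatic brittle delamination.
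\emph{Nonlinear Anal. Real World Appl.}, 22:645--663, 2015.

\bibitem{Tho} M.~Thomas.
Quasistatic damage evolution with spatial BV-regularization.
\emph{Discrete Contin. Dyn. Syst. Ser. S}, 6:235--255, 2013.
\end{thebibliography}}

\end{document}
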